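\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\LIM}{LIM}
\newcommand{\rStr}{{}^{R}\!\Str}
\newcommand{\rch}{{}^{R}\!\ch}
\newcommand{\rint}{{}^{R}\!\!\int}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
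\newcommand{\loc}{\mathbf a}

\title{An index formula for elliptic operators on manifolds with periodic ends and corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the index of every Fredholm end-periodic elliptic differential operator, of any order and in any dimension. The formula holds for families, where it gives the Chern character of the index bundle, and it allows the end to be periodic in several directions. Each face at infinity contributes an eta form built from the Fourier-Laplace transform of a superconnection. For a single operator with an ordinary periodic end, this contribution is the derivative, with respect to an exponential weight, of the averaged log-determinant of the indicial family.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $P$ be an elliptic differential operator on a closed manifold, and let $D$ be the odd self-adjoint operator with components $P$ and $P^*$. The pointwise supertrace of $e^{-tD^2}$ has an expansion as $t\to0^+$. Its constant term $\loc$ is determined locally by the coefficients of $P$, and $\ind P=\int\loc$. Replacing $D$ by a superconnection, as Quillen \cite{Q} and Bismut \cite{B} did, turns this into a formula for the Chern character of the index bundle of a family.

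On a manifold with a cylindrical end a global term appears. For first-order operators of product type the formula of Atiyah, Patodi and Singer \cite[Theorem 3.10]{APS} reads
\begin{equation}\label{eq:aps}
\ind P=\int\loc-\frac12\eta
\end{equation}
when the boundary operator is invertible. It was extended to families of Dirac operators by Bismut and Cheeger \cite{BC} and by Melrose and Piazza \cite{MP}, and to general elliptic operators by Piazza \cite{P} and by Melrose and Nistor \cite{MN}. For manifolds with corners there are formulas of M\"uller \cite{Mu} and Bunke \cite{Bu} for Dirac operators, and of Lauter and Moroianu \cite{LM} and Loya \cite{L} for a single pseudodifferential operator.

Taubes \cite{Tau} developed the Fredholm theory of elliptic operators on manifolds with periodic ends and computed the index of the anti-self-duality operator. This left the problem of evaluating the index in general; see the introduction of \cite{MRS}. Mrowka, Ruberman and Saveliev \cite{MRS} solved it for Dirac operators, and Taylor \cite{Tay} for families of Dirac operators. For general elliptic operators, Savin and Zhuikov solved it on the real line \cite{SZ1} and, recently, on two-dimensional manifolds with a cylindrical end and periodic coefficients \cite{SZ2}. We know of no earlier formula for general end-periodic operators in dimension three or more, or for families of them.

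Our main result treats all orders and all dimensions. It also allows $r$ commuting directions of periodicity at infinity. The case $r=1$ is that of Taubes, and the case $r>1$ is the periodic analogue of a manifold with corners. The notation is defined in \S\ref{s:geom} and \S\ref{s:trans}; see Theorem \ref{t:index} and Proposition \ref{p:det}.

\begin{theorem*}
Let $M\to B$ be an end-periodic fiber bundle of rank $r$ over a closed manifold. Let $P$ be a family of end-periodic elliptic differential operators of order $m\ge1$ which is Fredholm on every fiber. Then $\ch(\Ind P)$ is represented by
\begin{equation}\label{eq:main}
\sum_{I\subseteq\{1,\dots,r\}}(-1)^{|I|}\int_{Z_I/B}f_I\,\loc\;-\;\frac12\sum_{1\le|I|\le m}\widehat\eta_I ,
\end{equation}
where the eta form $\widehat\eta_I$ depends only on the indicial family at the face $I$.

In particular, let $P$ be a single operator with a periodic end modeled on an infinite cyclic cover of a closed manifold $Y$. Write $Z=\{f\le0\}$ and $W_0=\{0<f\le1\}$, and let $P_w$ be the operator on $Y$ induced by $e^{wf}Pe^{-wf}$. Then
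\begin{equation}\label{eq:single}
\ind P=\int_Z\loc-\int_{W_0}f\,\loc-\frac12\,\frac{d}{d\delta}\Big|_{\delta=0}\;\frac1{2\pi}\int_0^{2\pi}\log{\det}_\zeta\big(P_{\delta+i\theta}P_{\delta+i\theta}^*\big)\,d\theta .
\end{equation}
\end{theorem*}

As in \eqref{eq:aps}, the local term is a heat coefficient. For Dirac operators it is the Atiyah-Singer form, and in odd dimensions it vanishes. For a general operator in even dimensions we do not rewrite it as a characteristic form, and we do not compare \eqref{eq:single} term by term with the formula of \cite{SZ2}.

The strategy is that of Taylor \cite{Tay}, which builds on \cite{MP} and \cite{MRS}: one transgresses the renormalized Chern character of a superconnection, and expresses the defect through the Fourier-Laplace transform of that superconnection. Two changes free the method from Dirac operators. First, the heat kernel estimates of \cite{MRS,Tay} use the Lichnerowicz formula and Kato's inequality, and we replace them by commutator estimates for the resolvent. Second, we renormalize with a smooth cutoff whose translates sum to a linear function. The $f$-weighted terms of the defect formula are then absorbed into the renormalized supertrace. What remains is a single identity, Proposition \ref{p:defect}, which holds for all orders and all ranks.

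\section{End-periodic fiber bundles of higher rank}\label{s:geom}

Let $\pi:M\to B$ be a fiber bundle whose fibers $M_z$ are $n$-manifolds without boundary. Until \S\ref{s:trans} the base need not be compact, and all estimates are locally uniform on $B$. An \emph{end-periodic structure of rank $r$} consists of
\begin{enumerate}
\item[(i)] a smooth map $f=(f_1,\dots,f_r):M\to[-2,\infty)^r$ such that $(\pi,f)$ is proper;
\item[(ii)] diffeomorphisms $T_j:\{f_j>-1\}\to\{f_j>0\}$ over $B$ which commute where both are defined and satisfy $f_k\circ T_j=f_k+\delta_{jk}$.
\end{enumerate}
A vector bundle is \emph{end-periodic} if the $T_j$ are given commuting lifts to it. A metric, connection or differential operator is end-periodic if it is invariant under the $T_j$. We fix an end-periodic vertical metric and horizontal distribution on $M$, and an end-periodic Hermitian bundle $E=E^+\oplus E^-$ with an end-periodic even connection. The connection need not be unitary.

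For $I\subseteq\{1,\dots,r\}$, let $\widetilde M_I$ be the direct limit of $\{f_j>-1,\ j\in I\}$ under the maps $T_j$, $j\in I$. It carries a free action of $\Z^I$, and all end-periodic data extend to it. We call it a \emph{model} of $M$. Thus $\widetilde M_\emptyset=M$, and for $j\notin I$ the models $\widetilde M_I$ and $\widetilde M_{I\cup j}$ coincide on $\{f_j>-1\}$. The \emph{face} $M_I=\widetilde M_I/\Z^I$ is end-periodic of rank $r-|I|$, with respect to the remaining functions. We put
\[
f_I=\prod_{j\in I}f_j,\qquad W_I=\{0<f_j\le1\text{ for }j\in I\},\qquad Z_I=W_I\cap\{f_j\le0\text{ for }j\notin I\}.
\]
The set $W_I$ is a fundamental domain for $\Z^I$.

\begin{example}
For $r=1$ we recover the end-periodic bundles of \cite{Tay}. The face $Y=M_{\{1\}}$ has closed fibers, possibly disconnected, and $Z_\emptyset=Z$, $Z_{\{1\}}=W_0$. For an example of rank $n$, take $M=\R^n$, with $f_j=|x_j|-2$ for $|x_j|\ge1$ and $f_j\le-1$ otherwise. An operator is end-periodic if its coefficients are $1$-periodic in $x_j$ on each of the half-spaces $x_j>1$ and $x_j<-1$. This describes $2^n$ periodic media meeting at a junction.
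\end{example}

Let $P$ be an end-periodic vertical elliptic differential operator of order $m\ge1$ from $E^+$ to $E^-$, and put
\[
D=\begin{pmatrix}0&P^*\\P&0\end{pmatrix}.
\]
Every point of $M$ can be translated into $\{f_1,\dots,f_r\le1\}$. Hence the fibers of $M$, of its models and of its faces have bounded geometry and polynomial volume growth, and $D$ is uniformly elliptic on them. It follows that $D$ is self-adjoint on $H^m$ and that $1+D^2$ generates the Sobolev scale $H^s$ \cite{Sh}. Parallel transport along the horizontal distribution trivializes $M$ locally over $B$. In such a trivialization the coefficients of an end-periodic operator depend smoothly on $z\in B$, with all derivatives bounded.

We follow the conventions of \cite[Chapter 9]{BGV}; in particular $\ch(\nabla)=\Str e^{-\nabla^2}$. Let $\nabla$ be the connection on the bundle of fiberwise sections of $E$ given by differentiation along horizontal lifts. An \emph{end-periodic superconnection adapted to $P$} is an odd operator
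\[
A=D+\nabla+\sum_{q\ge2}A_{[q]},
\]
where $A_{[q]}$ is a $q$-form on $B$ with values in end-periodic vertical differential operators of order less than $m$. One may always take $A=D+\nabla$. Since $[\nabla,D]$ has order at most $m$ and $\nabla^2$ has order at most $1$, we have $A^2=D^2+Q$ with $Q$ vertical, of order less than $2m$, and of positive form degree.

If $\delta_t$ multiplies $q$-forms by $t^{-q/2}$, the rescaled superconnection is $A_t=t^{1/2}\delta_tA\delta_t^{-1}$. Thus
\begin{equation}\label{eq:scale}
e^{-A_t^2}=\delta_t\,e^{-tA^2}\delta_t^{-1}.
\end{equation}

We will also use \emph{stabilized} superconnections $A\oplus\nabla^V+R$. Here $V=V^+\oplus V^-$ is a Hermitian bundle of finite rank on $B$ with connection $\nabla^V$. The operator $R$ is odd and self-adjoint on the sum of $V$ and the sections of $E$, and its blocks have smooth compactly supported kernels. The summand $V$ is included in every Sobolev space. The models with $I\ne\emptyset$ involve neither $V$ nor $R$.

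\section{Fourier-Laplace transform of the superconnection}\label{s:FL}

Let $p:\widetilde M_I\to M_I$ be the projection. For $\theta\in\R^I$ write $\theta\cdot f=\sum_{j\in I}\theta_jf_j$, and define
\[
(\mathcal F_\theta u)(p(x))=\sum_{k\in\Z^I}e^{i\theta\cdot(f(x)+k)}\,u(T^kx).
\]
By Plancherel's theorem, this identifies $L^2$ of a fiber of $\widetilde M_I$ with the direct integral over $\theta\in[0,2\pi]^I$ of $L^2$ of the fiber of $M_I$. An end-periodic differential operator $S$ corresponds to its \emph{indicial family} $S_I(\theta)$, the operator on $M_I$ induced by $e^{i\theta\cdot f}Se^{-i\theta\cdot f}$. This family is polynomial in $\theta$. In particular, $A_I(\theta)$ is an end-periodic superconnection on $M_I\to B$ adapted to $P_I(\theta)$.

For $I=\{j_1,\dots,j_l\}$, put $\partial_I=\partial_{\theta_{j_1}}\cdots\partial_{\theta_{j_l}}$ and $\ad_I^fA=[\cdots[A,f_{j_1}],\dots,f_{j_l}]$. Differentiating the definition gives
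\begin{equation}\label{eq:ad}
(\ad^f_IA)_I(\theta)=i^{|I|}\,\partial_IA_I(\theta).
\end{equation}
For $I\ne\emptyset$ this operator is vertical, and it vanishes when $|I|>m$.

Suppose that a $\Z^I$-invariant smoothing operator $\widetilde K$ corresponds to a continuous family of smoothing operators $K(\theta)$. Fourier inversion then gives, as in \cite[\S2]{MRS},
\begin{equation}\label{eq:diag}
\widetilde K(x,x)=\frac1{(2\pi)^{|I|}}\int_{[0,2\pi]^I}K(\theta)(p(x),p(x))\,d\theta .
\end{equation}

For $r=1$ the following criterion is due to Taubes \cite[Lemma 4.3]{Tau}.

\begin{proposition}\label{p:fred}
On a given fiber, $P:H^m\to L^2$ is Fredholm if and only if $P_{\{j\}}(\theta)$ is invertible for all $j$ and $\theta$. In that case $D_I(\theta)$ is invertible for all $I\neq\emptyset$ and all $\theta$. Moreover, a lower bound $(D+R)^2\ge c>0$ is inherited by every model.
\end{proposition}

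\begin{proof}
Suppose that $D$ is Fredholm, so that $\|Du\|^2\ge c\|u\|^2$ on $(\ker D)^\perp$ for some $c>0$. Let $u$ be a compactly supported smooth section on $\widetilde M_I$, where $I\ne\emptyset$. Its far translates are sections on $M$ which tend weakly to zero. Hence $\|Du\|^2\ge c\|u\|^2$ on $\widetilde M_I$. The transform gives $D_I(\theta)^2\ge c$ for almost all $\theta$, and so for all $\theta$ by continuity. The same translation argument proves the last assertion.

Conversely, if all $P_{\{j\}}(\theta)$ are invertible, then $D$ is invertible on each $\widetilde M_{\{j\}}$. For large $L$, choose a partition of unity $1=\rho_0+\dots+\rho_r$ with $\rho_0$ compactly supported, $\rho_j$ supported in $\{f_j>L\}$, and all derivatives $O(L^{-1})$. Applying the elliptic estimate to $\rho_0u$ and invertibility to the other $\rho_ju$ gives
\[
\|u\|_{H^m}\le C\big(\|Du\|+\|\rho_0u\|\big)+CL^{-1}\|u\|_{H^m},
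\]
with $C$ independent of $L$. For large $L$ the last term can be absorbed. By Rellich's lemma $D$ has closed range and finite-dimensional kernel. Being self-adjoint, it is Fredholm.
\end{proof}

\section{Renormalized supertrace}\label{s:trace}

\subsection{Heat kernel estimates}

Let $\Lambda$ be a finite-dimensional exterior algebra, such as $\Lambda T_z^*B$. We call an operator on a fiber \emph{admissible} if it has the form $H=(D+R)^2+Q$, where $Q$ has coefficients in the positive degree part of $\Lambda$ and is the sum of an end-periodic differential operator of order less than $2m$ and a compactly supported smoothing operator. The square of a stabilized superconnection is admissible. We write $H_I$ for the induced operator on $\widetilde M_I$. The remarks below apply equally to each $H_I$.

Put $\langle\lambda\rangle=1+|\lambda|$, and let $\lambda$ range over a set whose points lie at distance at least $c'\langle\lambda\rangle$ from the spectrum of $(D+R)^2$. Let $G_0=(\lambda-(D+R)^2)^{-1}$. The series $G=(\lambda-H)^{-1}=\sum_qG_0(QG_0)^q$ is finite, since $Q$ has positive degree. The spectral theorem therefore gives
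\begin{equation}\label{eq:res}
\|G(\lambda)\|_{H^s\to H^{s+l}}\le C\langle\lambda\rangle^{-1+l/2m},\qquad s\in\R,\quad 0\le l\le2m .
\end{equation}

Let $\Gamma_b$ be the counterclockwise boundary of the sector $|\arg(\lambda-b)|\le\pi/4$, with $b$ below the spectrum. Then
\[
e^{-tH}=\frac1{2\pi i}\int_{\Gamma_b}e^{-t\lambda}G(\lambda)\,d\lambda .
\]
Integration by parts replaces $G$ by a multiple of any power of $G$. So $e^{-tH}$ maps $H^{-s}$ to $H^s$ for every $s$, and it depends smoothly on $z$. By the Sobolev embedding theorem its kernel is smooth, with bounded derivatives. If $(D+R)^2\ge2c>0$, we may take $b=c$, and these bounds are $O(e^{-ct})$ for $t\ge1$.

Let $K_{I,t}$ denote the kernel of $e^{-tH_I}$.

\begin{lemma}\label{l:compare}
Let $j\notin I$, let $U_N=\{|f_j-N|<3\}$, and fix $k,l\in\mathbb N$ and $t_0>0$. There is $N_1$, depending only on the supports of the smoothing terms, such that for $N\ge N_1$
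\[
\|K_{I,t}-K_{I\cup j,t}\|_{C^l(U_N\times U_N)}\le CN^{-k}t^k,\qquad 0<t\le t_0 .
\]
If $(D+R)^2\ge2c>0$, the same norm is at most $CN^{-k}e^{-ct}$ for $t\ge1$.
\end{lemma}

\begin{proof}
Take $N_1\ge12$ so large that $H_I$ and $H_{I\cup j}$ are the same differential operator on $\{f_j>N_1/2\}$. Let $G_I$ and $G_{I\cup j}$ be their resolvents, and fix an integer $s>l+n$.

Put $J=2s+2mk$. Choose functions $\rho_0,\dots,\rho_J$ of $f_j$, supported in $\{|f_j-N|<N/2\}$, such that $\rho_0=1$ on $U_N$ and $\rho_{i+1}=1$ near the support of $\rho_i$. All their derivatives can be taken to be $O(N^{-1})$.

Let $u\in H^{-s}$ be supported in $U_N$. On $\{f_j>N/2\}$ the section $v=G_Iu-G_{I\cup j}u$ satisfies $(\lambda-H_{I\cup j})v=0$. Therefore
\[
\rho_iv=-G_{I\cup j}\,[H_{I\cup j},\rho_i]\,\rho_{i+1}v .
\]
The commutator has order at most $2m-1$ and coefficients of size $O(N^{-1})$. By \eqref{eq:res}, the operator $G_{I\cup j}[H_{I\cup j},\rho_i]$ has norm $O(N^{-1})$ from $H^\sigma$ to $H^{\sigma+1}$, and norm $O(N^{-1}\langle\lambda\rangle^{-1/2m})$ on $H^\sigma$. Also $\|\rho_Jv\|_{H^{-s}}\le C\|u\|_{H^{-s}}$. We use the first bound $2s$ times and the second $2mk$ times, and obtain
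\[
\|\rho_0v\|_{H^s}\le CN^{-k}\langle\lambda\rangle^{-k}\|u\|_{H^{-s}} .
\]
By the Sobolev embedding theorem, the difference of the resolvent kernels is $O(N^{-k}\langle\lambda\rangle^{-k})$ in $C^l(U_N\times U_N)$.

Integrating against $e^{-t\lambda}$ over $\Gamma_{-1/t}$ gives $O(N^{-k}t^{k-1})$, which proves the first claim because $k$ is arbitrary. For the second, integrate over $\Gamma_c$. This contour is allowed on both models by Proposition \ref{p:fred}.
\end{proof}

The same argument with fixed cutoffs proves locality: if two such operators agree on an open set, their heat kernels agree to order $O(t^\infty)$, with all derivatives, on its compact subsets.

Suppose now that $H$ has no smoothing terms. Near any point it agrees with an operator of the same form on a torus, obtained by freezing the coefficients outside a small ball. The heat expansion on closed manifolds \cite{Gr}, \cite[\S\S1.8--1.9]{Gi} therefore applies. For a differential operator $S$ of order at most $q$, it states that
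\begin{equation}\label{eq:expansion}
\str\,(Se^{-tH})(x,x)\,dx\sim\sum_{i\ge0}t^{(i-n-q)/2m}e_i(x)\qquad(t\to0^+),
\end{equation}
locally uniformly in $x$ and in any parameters. Each $e_i(x)$ is a universal function of a finite jet of the coefficients at $x$, and is polynomial in the lower-order coefficients. If $S=1$ and $q=0$, then $e_i=0$ for odd $i$.

By \eqref{eq:scale} and \eqref{eq:expansion}, the density $\str e^{-A_t^2}(x,x)\,dx$ has an expansion in powers of $t^{1/2m}$. Its constant term is the \emph{local index density} $\loc$. It is an end-periodic vertical density with values in forms on $B$.

\subsection{Definition of the renormalized supertrace}

Choose a smooth function $\psi_0$ on $\R$ which vanishes on $[1/4,\infty)$ and satisfies $\psi_0(x)+\psi_0(-x)=1$. Put $\psi(x)=\int_x^{x+1}\psi_0$. Then $\psi=1$ on $(-\infty,-5/4]$, $\psi=0$ on $[1/4,\infty)$, and
\begin{equation}\label{eq:linear}
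\sum_{k\ge0}\psi(x+k)=\int_x^\infty\psi_0=-x\qquad\text{for }x\le-1/4 .
\end{equation}
For integers $N$, put $\psi_{j,N}=\psi(f_j-N)$ and $\psi_N=\prod_j\psi_{j,N}$. The function $\psi_N$ has compact support on each fiber, and we let it act as the identity on $V$. We define $\Str(\psi_NK)$ by integrating the pointwise supertrace over the diagonal and adding the supertrace of the $V$-block.

For an end-periodic vertical density $e$, write
\[
\rint e=\sum_I(-1)^{|I|}\int_{Z_I/B}f_I\,e .
\]

\begin{proposition}\label{p:rstr}
Let $H$ be admissible and let $S$ be an end-periodic vertical differential operator.
\begin{enumerate}
\item[(a)] As $N\to\infty$, $\Str(\psi_NSe^{-tH})$ equals a polynomial in $N$ of degree at most $r$, up to an error $O(N^{-\infty})$. We define $\rStr(Se^{-tH})$ to be the constant term of this polynomial.
\item[(b)] If $V=0$ and $H$ has no smoothing terms, then $\rStr(Se^{-tH})\sim\sum_it^{(i-n-q)/2m}\rint e_i$ as $t\to0^+$.
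\item[(c)] If $(D+R)^2\ge2c>0$, then $\rStr(Se^{-tH})=O(e^{-ct})$ as $t\to\infty$.
\end{enumerate}
The estimates are locally uniform in all parameters, which in (a) include $t>0$.
\end{proposition}

\begin{proof}
The $V$-block does not depend on $N$ and satisfies the bound in (c), so we omit it. Let $\kappa_J$ be the density $\str(Se^{-tH_J})(x,x)\,dx$ on $\widetilde M_J$, and let $\chi_J$ be the indicator function of $\{f_j>0,\ j\in J\}$. On $\widetilde M_I$ define the $\Z^I$-invariant density
\[
\kappa^I=\sum_{J\supseteq I}(-1)^{|J\setminus I|}\chi_{J\setminus I}\,\kappa_J .
\]
By inclusion and exclusion, $\kappa_\emptyset=\sum_I\chi_I\kappa^I$.

At a given point, let $f_j$ be the largest of the functions with index outside $I$. If $f_j\ge N_1$, we pair the terms $J$ and $J\cup j$ in $\kappa^I$ and apply Lemma \ref{l:compare}. This shows that $\kappa^I$ is $O(f_j^{-k}t^k)$ for bounded $t$. In case (c) it is $O(f_j^{-k}e^{-ct})$ for $t\ge1$. Since volume grows polynomially, $\kappa^I$ is integrable on $W_I$, with rapidly decreasing tails.

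The region $\{\chi_I=1\}$ is the disjoint union of the translates $T^kW_I$ with all $k_j\ge0$. So \eqref{eq:linear} gives, for $N\ge2$,
\begin{align*}
\int\psi_N\chi_I\kappa^I&=\int_{W_I}\prod_{j\in I}(N-f_j)\prod_{j\notin I}\psi_{j,N}\;\kappa^I\\
&=\int_{W_I}\prod_{j\in I}(N-f_j)\;\kappa^I+O(N^{-\infty}).
\end{align*}
This proves (a), and shows that
\[
\rStr(Se^{-tH})=\sum_I(-1)^{|I|}\int_{W_I}f_I\,\kappa^I .
\]
Part (c) follows from this formula and the bounds above.

For (b), the region of $W_I$ where some $f_j\ge N_1$ contributes $O(t^\infty)$. On the remaining relatively compact region, all the $\kappa_J$ which occur have the same expansion \eqref{eq:expansion}. The coefficients of $\kappa^I$ are therefore $\prod_{j\notin I}(1-\chi_{\{j\}})\,e_i$. This product restricts the integration to $Z_I$.
\end{proof}

The constant term in (a) can be recovered by interpolating at $N,\dots,N+r$ and letting $N\to\infty$. Hence it is continuous in all parameters. In particular the \emph{renormalized Chern character} $\rch(A)=\rStr e^{-A^2}$ is a continuous differential form on $B$. We differentiate such forms as currents.

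\subsection{The defect formula}

\begin{proposition}\label{p:defect}
For every end-periodic superconnection $A$, stabilized or not,
\begin{equation}\label{eq:defect}
d\,\rch(A)=\sum_{1\le|I|\le m}\frac1{(2\pi i)^{|I|}}\int_{[0,2\pi]^I}\rStr\Big(\partial_IA_I(\theta)\,e^{-A_I(\theta)^2}\Big)\,d\theta .
\end{equation}
On the right, the renormalized supertrace is that of the face $M_I$.
\end{proposition}

\begin{proof}
In a local trivialization, $A$ is $d$ plus a vertical operator. The kernel of $\psi_Ne^{-A^2}$ has compact support in its first variable. So its supercommutator with that vertical operator has supertrace zero, by integration by parts for the differential part and by Fubini's theorem for $R$. Since $A$ commutes with $e^{-A^2}$, we obtain, as in \cite[Lemma 9.15]{BGV},
\begin{equation}\label{eq:cut}
d\Str\big(\psi_Ne^{-A^2}\big)=\Str\big([A,\psi_N]\,e^{-A^2}\big).
\end{equation}

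For large $N$ we have $[R,\psi_N]=0$. Moving the factors of $\psi_N$ past $A$ one at a time gives
\[
[A,\psi_N]=\sum_{I\ne\emptyset}\psi_N^{I}\,S_{I,N},
\]
where
\[
\psi_N^I=\prod_{j\notin I}\psi_{j,N},\qquad S_{I,N}=[\cdots[A,\psi_{j_1,N}],\dots,\psi_{j_l,N}].
\]
The operator $S_{I,N}$ is vertical, has bounded coefficients, and is supported where $|f_j-N|\le5/4$ for all $j\in I$. By Lemma \ref{l:compare} and polynomial volume growth, we may replace $e^{-A^2}$ in the $I$-th term by the heat operator $\widetilde K$ of the model $\widetilde M_I$. The error is $O(N^{-\infty})$.

By \eqref{eq:linear}, $\sum_{N'\le L}\psi_{j,N'}=L-f_j$ wherever $f_j\le L-1$. Hence, for any differential operator $S$ on the model, we have the locally finite sum
\[
\sum_{N'\in\Z}[S,\psi_{j,N'}]=-[S,f_j].
\]
Applying this for each $j\in I$ shows that the $\Z^I$-translates of $S_{I,N}$ sum to $(-1)^{|I|}\ad_I^fA$. Both $\widetilde K$ and $\psi_N^I$ are $\Z^I$-invariant. Folding the integral onto $W_I$ and using \eqref{eq:ad} and \eqref{eq:diag}, we find
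\begin{align*}
\Str\big(\psi_N^IS_{I,N}\widetilde K\big)
&=(-1)^{|I|}\int_{W_I/B}\psi_N^I\,\str\big(\ad^f_IA\;\widetilde K\big)(x,x)\,dx\\
&=\frac1{(2\pi i)^{|I|}}\int_{[0,2\pi]^I}\Str\Big(\psi_N^I\,\partial_IA_I(\theta)\,e^{-A_I(\theta)^2}\Big)\,d\theta .
\end{align*}

The function $\psi_N^I$ is the cutoff used to renormalize on $M_I$. By Proposition \ref{p:rstr}(a), both sides of \eqref{eq:cut}, viewed as currents, are polynomials in $N$ up to $O(N^{-\infty})$. Equating constant terms gives \eqref{eq:defect}.
\end{proof}

\section{Transgression formula and eta forms}\label{s:trans}

From now on $B$ is closed. A \emph{test form} is a smooth closed form $\varphi$ on $B$ with coefficients in the orientation bundle. We write $\langle\omega,\varphi\rangle=\int_B\omega\wedge\varphi$. A continuous form \emph{represents} a de Rham class if it has the same pairings as that class with all test forms. Equivalently, it is a closed current in that class.

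\subsection{The transgression formula}

Let $A$ be unstabilized. For $I\ne\emptyset$, abbreviate $A_t^\theta=(A_t)_I(\theta)$, and define
\begin{equation}\label{eq:etat}
\widehat\eta_I(t)=\frac{-2}{(2\pi i)^{|I|}}\int_{[0,2\pi]^I}\rStr\Big(\partial_IA_t^\theta\int_0^1e^{-s(A_t^\theta)^2}\,\dot A_t^\theta\,e^{-(1-s)(A_t^\theta)^2}\,ds\Big)\,d\theta .
\end{equation}
Here the dot denotes $\partial/\partial t$. To interpret the renormalized supertrace, adjoin an odd variable $\epsilon$ to $\Lambda$. The operator $(A_t^\theta)^2+\epsilon\dot A_t^\theta$ is admissible. By Duhamel's formula, the integrand in \eqref{eq:etat} is the coefficient of $\epsilon$ in
\begin{equation}\label{eq:eps}
\rStr\Big(\partial_IA_t^\theta\,\exp\big(-(A_t^\theta)^2-\epsilon\dot A_t^\theta\big)\Big).
\end{equation}
The sign in Duhamel's formula cancels against the sign from moving $\epsilon$ to the left of the odd operator $\partial_IA_t^\theta$.

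\begin{theorem}[Transgression formula]\label{t:trans}
For every test form $\varphi$ and all $t>0$,
\[
\frac{d}{dt}\big\langle\rch(A_t),\varphi\big\rangle=-\frac12\sum_{1\le|I|\le m}\big\langle\widehat\eta_I(t),\varphi\big\rangle .
\]
\end{theorem}

\begin{proof}
The operator $\mathbb A=A_t+dt\,\partial_t$ is an end-periodic superconnection over $B\times(0,\infty)$, with $\mathbb A^2=A_t^2+dt\,\dot A_t$. Write $\rch(\mathbb A)=\rch(A_t)+dt\wedge\omega(t)$, and apply Proposition \ref{p:defect} to $\mathbb A$.

The coefficient of $dt$ on the left is $\partial_t\rch(A_t)-d_B\omega$. On the right it is $-\frac12\sum_I\widehat\eta_I(t)$, by \eqref{eq:eps} with $\epsilon=dt$. Pairing with $\varphi$ removes $d_B\omega$ and gives the formula in the sense of distributions in $t$. Both pairings are continuous in $t$, so it holds classically.
\end{proof}

\subsection{The eta forms}

If a function has an expansion as $t\to0^+$ in powers of $t^{1/2m}$ together with a multiple of $\log t$, we write $\LIM$ for its constant term.

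\begin{proposition}\label{p:eta}
Suppose that $P$ is Fredholm on every fiber. Then $\widehat\eta_I(t)$ decays exponentially as $t\to\infty$ and has an expansion in powers of $t^{1/2m}$ as $t\to0^+$, uniformly on $B$. Hence
\[
\widehat\eta_I=\LIM_{\tau\to0^+}\int_\tau^\infty\widehat\eta_I(t)\,dt
\]
is a well-defined continuous form on $B$.
\end{proposition}

\begin{proof}
We have $\partial_IA^\theta_t=t^{1/2}\delta_t(\partial_IA_1^\theta)\delta_t^{-1}$ and $\dot A^\theta_t=t^{-1/2}\delta_t\dot A_1^\theta\delta_t^{-1}$. Let $H=(A_1^\theta)^2+\epsilon\dot A_1^\theta$, which does not depend on $t$. By \eqref{eq:scale}, the integrand in \eqref{eq:etat} is $t^{-1}\delta_t$ applied to the coefficient of $\epsilon$ in $\rStr(\partial_IA_1^\theta\,e^{-tH})$.

By Proposition \ref{p:fred} and the compactness of $B\times[0,2\pi]^I$, we have $D_I(\theta)^2\ge2c$ for a single $c>0$. Parts (b) and (c) of Proposition \ref{p:rstr} on the face $M_I$ now give both claims.
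\end{proof}

Suppose that $B$ is a point. Then $A_t=t^{1/2}D$, and \eqref{eq:etat} becomes
\begin{equation}\label{eq:eta0}
\eta_I(t)=\frac{-1}{(2\pi i)^{|I|}}\int_{[0,2\pi]^I}\rStr\Big(\partial_ID_I(\theta)\,D_I(\theta)\,e^{-tD_I(\theta)^2}\Big)\,d\theta .
\end{equation}

\subsection{The eta invariant as the slope of a determinant}

Let $B$ be a point and let $r=1$. The face $Y$ is closed, so its renormalized supertrace is the ordinary one. We write $\eta$ for $\eta_{\{1\}}$. For $w=\delta+i\theta$, let $P_w$ be the operator on $Y$ induced by $e^{wf}Pe^{-wf}$, and put $\Delta_w=P_wP_w^*$. If $P_{\delta+i\theta}$ is invertible for all $\theta$, define
\[
\mathcal L(\delta)=\frac1{2\pi}\int_0^{2\pi}\log{\det}_\zeta\Delta_{\delta+i\theta}\,d\theta,
\qquad
\log{\det}_\zeta\Delta=-\frac{d}{ds}\Big|_{s=0}\Tr\Delta^{-s}.
\]
The next statement is related to the connection of Bismut and Freed on the determinant line bundle \cite{BF}.

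\begin{proposition}\label{p:det}
If $P$ is Fredholm, then $\eta=\mathcal L'(0)$.
\end{proposition}

\begin{proof}
At $\delta=0$, put $g(t,\theta)=\Tr(\partial_\theta P_w\,P_w^*e^{-t\Delta_w})$. The supertrace in \eqref{eq:eta0} equals $\bar g-g$. Since $\partial_\delta P_w=-i\,\partial_\theta P_w$, we get
\[
\eta(t)=\frac1{2\pi}\int_0^{2\pi}(i\bar g-ig)\,d\theta=\frac1{2\pi}\int_0^{2\pi}\Tr\big(\partial_\delta\Delta_w\,e^{-t\Delta_w}\big)\,d\theta .
\]
We have $\partial_\delta\Tr e^{-t\Delta_w}=-t\Tr(\partial_\delta\Delta_w\,e^{-t\Delta_w})$. So the Mellin formula for $\Tr\Delta_w^{-s}$ gives
\[
\mathcal L'(0)=\frac{d}{ds}\Big|_{s=0}\ \frac1{\Gamma(s)}\int_0^\infty t^s\,\eta(t)\,dt .
\]

By Theorem \ref{t:trans} and Proposition \ref{p:rstr}(b), the expansion of $\int_\tau^1\eta(t)\,dt$ contains no logarithm. Hence the expansion of $\eta(t)$ has no $t^{-1}$ term. The meromorphic continuation of $\int_0^\infty t^s\eta(t)\,dt$ is therefore regular at $s=0$, with value $\eta$. Since $1/\Gamma(s)=s+O(s^2)$, the result follows.
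\end{proof}

\begin{remark}\label{r:mrs}
The function $g+\bar g=-t^{-1}\partial_\theta\Tr e^{-t\Delta_w}$ integrates to zero over a period. Hence $\eta(t)=-\frac1{\pi i}\int_0^{2\pi}\bar g\,d\theta$. For a Dirac operator we have $\partial_\theta P_w^*=-i\,c(df)$. With $\xi=e^{i\theta}$ this gives
\[
\eta(t)=\frac1{\pi i}\oint_{|\xi|=1}\Tr\big(c(df)\,P_w\,e^{-tP_w^*P_w}\big)\frac{d\xi}{\xi},
\]
which is the integrand of the periodic eta invariant of \cite[Theorem A]{MRS}.
\end{remark}

\section{Chern character of the index bundle}

\begin{theorem}[Index formula]\label{t:index}
Let $M\to B$ be an end-periodic fiber bundle of rank $r$ over a closed manifold. Let $P$ be an end-periodic family of elliptic differential operators of order $m\ge1$ which is Fredholm on every fiber. For any end-periodic superconnection adapted to $P$, the class $\ch(\Ind P)$ is represented by
\[
\rint\loc\;-\;\frac12\sum_{1\le|I|\le m}\widehat\eta_I .
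\]
\end{theorem}

This is \eqref{eq:main}. Together with Proposition \ref{p:det} it gives \eqref{eq:single}. No assumption is made on the dimensions of the kernels. The proof occupies the next three subsections.

\subsection{The short-time limit}

By \eqref{eq:scale} we have $\rch(A_t)=\delta_t\,\rStr e^{-tA^2}$. Proposition \ref{p:rstr}(b) and the definition of $\loc$ give, uniformly on $B$,
\begin{equation}\label{eq:short}
\LIM_{t\to0^+}\rch(A_t)=\rint\loc .
\end{equation}

\subsection{The long-time limit}

We first stabilize $P$ to an invertible family. Compactly supported smooth sections are dense in $L^2$, surjectivity is an open condition, and $B$ is compact. So there are compactly supported smooth sections $s_1,\dots,s_k$ of $E^-$ such that
\[
H^m(M_z;E^+)\oplus\C^k\to L^2(M_z;E^-),\qquad(u,b)\mapsto Pu+\sum b_is_i,
\]
is surjective for all $z$. The kernels form a smooth vector bundle $V^-$, whose elements are smooth by elliptic regularity. With $V^+=B\times\C^k$ we have, by definition,
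\[
\Ind P=[V^-]-[V^+].
\]

Let $\Pi$ be the $L^2$-orthogonal projection onto $V^-$, and set
\[
R_+(u,b)=\Big(\sum b_is_i,\ \Pi(\psi_Nu,b)\Big)\in L^2(M_z;E^-)\oplus V_z^- .
\]
For large $N$, the second component restricts to an automorphism of $V^-_z$ for all $z$. Then $P+R_+$ is invertible. Let $R$ be the odd self-adjoint operator with components $R_+$ and $R_+^*$. Its blocks have smooth compactly supported kernels, and $(D+R)^2\ge2c>0$ on all fibers.

Choose an even connection $\nabla^V$, and put
\[
A_t^u=A_t\oplus\nabla^V+t^{1/2}uR,\qquad u\in\R .
\]
For fixed $t$, apply Proposition \ref{p:defect} to $A_t^u+du\,\partial_u$ over $B\times\R$. The indicial families do not depend on $u$, so the right side of \eqref{eq:defect} has no $du$ component. As in the proof of Theorem \ref{t:trans}, it follows that $\langle\rch(A_t^u),\varphi\rangle$ is independent of $u$.

At $u=0$ we have
\[
\rch(A^0_t)=\rch(A_t)+\ch(\nabla^{V^+})-\ch(\nabla^{V^-}).
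\]
At $u=1$, equation \eqref{eq:scale} and Proposition \ref{p:rstr}(c) show that $\rch(A_t^1)\to0$ as $t\to\infty$. Therefore
\begin{equation}\label{eq:long}
\lim_{t\to\infty}\big\langle\rch(A_t),\varphi\big\rangle=\big\langle\ch(\Ind P),\varphi\big\rangle .
\end{equation}

\subsection{Proof of the index formula}

Integrate Theorem \ref{t:trans} over $[\tau,\infty)$, using Proposition \ref{p:eta} and \eqref{eq:long}. For every test form this gives
\[
\big\langle\ch(\Ind P),\varphi\big\rangle=\big\langle\rch(A_\tau),\varphi\big\rangle-\frac12\sum_{1\le|I|\le m}\Big\langle\int_\tau^\infty\widehat\eta_I(t)\,dt,\ \varphi\Big\rangle .
\]
The expansions in $\tau$ are uniform on $B$. Taking constant terms and using \eqref{eq:short} proves Theorem \ref{t:index}. \qed

\subsection{Special cases}

\begin{corollary}\label{c:odd}
If the fibers have odd dimension, then $\ch(\Ind P)$ is represented by $-\frac12\sum_I\widehat\eta_I$. In particular it depends only on the indicial families.
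\end{corollary}

\begin{proof}
The component of $\loc$ of form degree $q$ comes from the term $i=n+mq$ in \eqref{eq:expansion} with $S=1$. Only even $q$ occur in the supertrace of an even operator. So $i$ is odd and $\loc=0$.
\end{proof}

\begin{remark}
For a family of Dirac operators on oriented even-dimensional fibers, take $A$ to be the Bismut superconnection. By Bismut's local index theorem \cite[Theorem 10.23]{BGV}, $\loc$ is the Atiyah-Singer form. Only faces with $|I|=1$ contribute eta forms. For $r=1$, the formula has the same shape as that of \cite{Tay}, and by Remark \ref{r:mrs} its degree zero part is the formula of \cite{MRS}. We do not compare our eta form with that of \cite{Tay} in positive degrees.
\end{remark}

Conjugation by an exponential weight preserves the class of operators considered here. This gives a rigidity property of the determinant.

\begin{corollary}
Let $B$ be a point and $r=1$. Suppose that $P_{\delta+i\theta}$ is invertible for all $\theta$ and all $\delta$ in an open interval. Then $\mathcal L$ is a polynomial on that interval. If $n$ is odd, it is affine and its slope is an even integer.
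\end{corollary}

\begin{proof}
The operators $P^\delta=e^{\delta f}Pe^{-\delta f}$ are end-periodic and elliptic. They are Fredholm by Proposition \ref{p:fred}, so their index is constant on the interval. By \eqref{eq:single},
\[
\mathcal L'(\delta)=2\rint\loc(P^\delta)-2\ind P^\delta .
\]
The principal symbol of $P^\delta$ is independent of $\delta$, and its other coefficients are polynomial in $\delta$. Hence $\loc(P^\delta)$ is polynomial in $\delta$. It vanishes if $n$ is odd, by the proof of Corollary \ref{c:odd}.
\end{proof}

\begin{example}
As a check on signs, let $P=\partial_x+b(x)$ on $\R$, with $b$ equal to real constants $b_\pm\ne0$ on $\pm x>1$. At the right end, $\det_\zeta\Delta_w=2\cosh(b_+-\delta)-2\cos\theta$, and the mean of its logarithm is $|b_+-\delta|$. The left end similarly gives $|b_-+\delta|$. Formula \eqref{eq:single} yields $\ind P=\frac12(\sign b_+-\sign b_-)$, as one also finds by solving $Pu=0$ and $P^*u=0$.
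\end{example}

\begin{thebibliography}{99}

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. 77 (1975).

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{B} J.-M. Bismut, \emph{The Atiyah-Singer index theorem for families of Dirac operators: two heat equation proofs}, Invent. Math. 83 (1986).

\bibitem{BC} J.-M. Bismut and J. Cheeger, \emph{Families index for manifolds with boundary, superconnections, and cones I, II}, J. Funct. Anal. 89, 90 (1990).

\bibitem{BF} J.-M. Bismut and D. S. Freed, \emph{The analysis of elliptic families I}, Comm. Math. Phys. 106 (1986).

\bibitem{Bu} U. Bunke, \emph{Index theory, eta forms, and Deligne cohomology}, Mem. Amer. Math. Soc. 198 (2009).

\bibitem{Gi} P. B. Gilkey, \emph{Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}, second edition, CRC Press, 1995.

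\bibitem{Gr} P. Greiner, \emph{An asymptotic expansion for the heat equation}, Arch. Rational Mech. Anal. 41 (1971).

\bibitem{LM} R. Lauter and S. Moroianu, \emph{The index of cusp operators on manifolds with corners}, Ann. Global Anal. Geom. 21 (2002).

\bibitem{L} P. Loya, \emph{The index of b-pseudodifferential operators on manifolds with corners}, Ann. Global Anal. Geom. 27 (2005).

\bibitem{MN} R. B. Melrose and V. Nistor, \emph{Homology of pseudodifferential operators I. Manifolds with boundary}, preprint, 1996.

\bibitem{MP} R. B. Melrose and P. Piazza, \emph{Families of Dirac operators, boundaries and the b-calculus}, J. Differential Geom. 46 (1997).

\bibitem{MRS} T. Mrowka, D. Ruberman and N. Saveliev, \emph{An index theorem for end-periodic operators}, Compos. Math. 152 (2016); arXiv:1105.0260.

\bibitem{Mu} W. M\"uller, \emph{On the $L^2$-index of Dirac operators on manifolds with corners of codimension two I}, J. Differential Geom. 44 (1996).

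\bibitem{P} P. Piazza, \emph{On the index of elliptic operators on manifolds with boundary}, J. Funct. Anal. 117 (1993).

\bibitem{Q} D. Quillen, \emph{Superconnections and the Chern character}, Topology 24 (1985).

\bibitem{SZ1} A. Yu. Savin and K. N. Zhuikov, \emph{$\eta$-invariant and index for operators on the real line periodic at infinity}, Eurasian Math. J. 12 (2021).

\bibitem{SZ2} A. Yu. Savin and K. N. Zhuikov, \emph{On the index of two-dimensional elliptic end-periodic operators}, arXiv:2611.10159.

\bibitem{Sh} M. A. Shubin, \emph{Spectral theory of elliptic operators on non-compact manifolds}, Ast\'erisque 207 (1992).

\bibitem{Tau} C. H. Taubes, \emph{Gauge theory on asymptotically periodic 4-manifolds}, J. Differential Geom. 25 (1987).

\bibitem{Tay} A. R. Taylor, \emph{An index formula for families of end-periodic Dirac operators}, arXiv preprint, August 2025.

\end{thebibliography}

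\end{document}
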